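\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbf R}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Om}{\Omega}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\title{Calibrations by line segments and local minimality\\ of regular cracks for the Griffith functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a sufficient condition for minimality for the Griffith functional of linearized elasticity, in every dimension. If an equilibrium has a smooth crack, a nonvanishing jump, and a positive second variation, then it has strictly less energy than every other displacement which is close to it in measure and has the same exterior values. In particular, every equilibrium with a smooth crack and a nonvanishing jump is the unique minimizer in small balls. The proof uses a calibration made of straight segments.
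\end{abstract}

\section{Introduction}

The subject of this paper is the Griffith functional of brittle fracture (see \cite{FM})
\begin{equation}\label{F}
F(v):=\int_\Om W(e(v))\,dx+\Hs(J_v).
\end{equation}
Here $\Om$ is a bounded open subset of $\R^n$, $n\ge2$, and $\Hs$ is the $(n-1)$-dimensional Hausdorff measure. The displacement $v:\Om\to\R^n$ belongs to the space $GSBD^2(\Om)$ of \cite{DM}, $e(v)$ is its approximate symmetric gradient, and $J_v$ is its jump set. Finally $W(e):=\mathbb Ce:e$ is an arbitrary positive definite quadratic form on symmetric matrices.

Given a compact set $A\subset\Om$, a {\it competitor\/} for $u$ in $A$ is any $v\in GSBD^2(\Om)$ with $v=u$ a.e.\ outside $A$. We say that $u$ is a {\it Dirichlet minimizer\/} in $A$ if $F(u)\le F(v)$ for all competitors. No regularity or topological condition is imposed on $J_v$.

Let the crack of $u$ be a smooth hypersurface $K$ which divides $\Om$ into two open sets $\Om^\pm$, and let $u=u^\pm$ on $\Om^\pm$, with $u^\pm$ smooth up to $K$. The Euler conditions for \eqref{F} are:
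\begin{description}
\item[(a)] the stresses $\sigma^\pm:=\mathbb Ce(u^\pm)$ are divergence free in $\Om^\pm$;
\item[(b)] $\sigma^\pm\nu=0$ on $K$, where $\nu$ is the unit normal pointing into $\Om^+$;
\item[(c)] the mean curvature $H:=\dive_K\nu$ equals $W(e(u^+))-W(e(u^-))$ on $K$.
\end{description}
We call $u$ a {\it regular equilibrium\/} if these conditions hold and $u^+\ne u^-$ at every point of $K$.

We prove that a regular equilibrium whose second variation is positive in $A$ satisfies
$$F(v)\ge F(u)+\delta\Big(\int_\Om\min\{|v-u|,1\}\,dx\Big)^2$$
for some $\delta>0$ and all competitors close to $u$ in measure. It follows that every regular equilibrium is the unique Dirichlet minimizer in all sufficiently small balls. The jump may have any direction, so that opening and sliding are both allowed. A nonnegative second variation is necessary for local minimality, and the assumption $u^+\ne u^-$ cannot be dropped. We do not treat crack fronts or junctions.

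For the scalar analogue of \eqref{F}, the Mumford--Shah functional, results of this kind have a long history. In the plane, minimality in small domains was proved with the calibrations of \cite{ABD} by Dal Maso, Mora, and Morini \cite{DMM} for straight discontinuity sets, and by Mora and Morini \cite{MM} for analytic ones. Mora \cite{Mo} extended the method to vector-valued maps, with applications to energies that control the whole gradient. (For the crack tip no such calibration exists, according to \cite{CP}.) The second variation was studied in \cite{CMM}. Bonacini and Morini \cite{BM} showed that its positivity implies $L^1$-local minimality in the planar scalar case, using the regularity theory of quasiminimizers. In elasticity there are second order criteria for models in which the free surface is a graph by definition, see \cite{FuM}.

To our knowledge neither of our two statements was known for \eqref{F}, even when $n=2$. The scalar arguments rely on truncation and on the coarea formula, which are not available when only $e(v)$ is controlled. The regularity results for \eqref{F} that we know of require either $n=2$ \cite{BIL,FLS} or a crack which separates the domain \cite{LL}. We use none of them.

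As in \cite{DMM}, we build an explicit divergence free field. Ours makes the crack pay for the jump, with a quadratic gain off the equilibrium, and we let this field and the stress account for the whole energy. Both are written as superpositions of fields which run along straight segments, since on a line $e(v)$ controls the longitudinal component of $v$. The segments are tilted so that they all detect the jump, while their average direction is $\nu$. The same segments show that the crack of a competitor is a Lipschitz graph, up to an error which is linear in the excess.

Several ingredients are borrowed. Slicing as a source of lower bounds in elasticity goes back to \cite{BCD}, and proofs of area minimization by slicing are developed in \cite{La}. Lipschitz approximation by means of maximal functions is classical, see \cite{AFP}. The splitting of a variation into a weak limit and a concentrating part is in the spirit of \cite{GM}. Away from the crack we use the Korn inequality of \cite{CCS}.

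The paper is organized as follows. Section 2 collects the known results that we need and introduces the second variation. Section 3 explains the calibration for a flat unstressed crack. In Section 4 we prove the main result, Theorem \ref{main}, and deduce minimality in small balls, Theorem \ref{small}.

\section{Preliminary results}

For $v\in GSBD^2(\Om)$ the set $J_v$ is countably rectifiable, with unit normal $\nu_v$ and one-sided traces $v^\pm$. We shall use the following three facts.

\begin{description}
\item[(S)] \cite[Theorems 8.1 and 9.1]{DM}. For every unit vector $\xi$ and almost every line parallel to $\xi$, the function $t\mapsto v(y+t\xi)\cdot\xi$ is absolutely continuous on the intervals which do not meet $J_v$, with derivative $e(v)\xi\cdot\xi$. At the points of $J_v$ its one-sided limits are $v^\pm\cdot\xi$, if $\nu_v\cdot\xi>0$.
\item[(L)] \cite[Theorem 1.1]{CC}. If $v_i\to v$ in measure and $F(v_i)$ is bounded, then $e(v_i)\rightharpoonup e(v)$ in $L^2$, and $\Hs(J_v\cap V)\le\liminf_i\Hs(J_{v_i}\cap V)$ for every open set $V\subset\Om$.
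\item[(K)] \cite[Theorem 4.1]{CCS}, together with the isoperimetric inequality. If $V$ is a bounded Lipschitz domain and $w\in GSBD^2(V)$, there are $\omega\subset V$ and $\tilde w\in H^1(V;\R^n)$ such that $\tilde w=w$ on $V\setminus\omega$ and
$$|\omega|\le C_V\Hs(J_w)^{n/(n-1)},\qquad \|e(\tilde w)\|_{L^2(V)}\le C_V\|e(w)\|_{L^2(V)}.$$
\end{description}

Let $u$ be a regular equilibrium of finite energy. Precisely, we assume that $\Om^\pm=\{\pm g>0\}$ and $K=\{g=0\}$, where $g\in C^\infty(\Om)$ and $\nabla g\ne0$ on $K$. We extend $u^\pm$ smoothly to $\Om$, and we put
$$[u]:=u^+-u^-,\qquad [W]:=W(e(u^+))-W(e(u^-)),\qquad S:=\nabla_K\nu .$$
A {\it variation\/} in $A$ is a pair $(\varphi,\psi)$, with $\varphi\in H^1(K)$ and $\psi=\psi^\pm\in H^1(\Om^\pm;\R^n)$ on $\Om^\pm$, which vanishes a.e.\ outside $A$. The {\it second variation\/} is $Q:=P+R$, where
\begin{align*}
P(\varphi,\psi)&:=\int_{\Om\setminus K}W(e(\psi))\,dx+\frac12\int_K|\nabla\varphi|^2\,d\Hs,\\
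R(\varphi,\psi)&:=2\sum_\pm\pm\int_K\psi^\pm\cdot\dive_K(\varphi\sigma^\pm)\,d\Hs-\frac12\int_K\big(|S|^2+\partial_\nu[W]\big)\varphi^2\,d\Hs .
\end{align*}
We say that $u$ is {\it strictly stable\/} in $A$ if $Q>0$ on all nonzero variations in $A$.

Neither $Q$ nor $F(v)-F(u)$ is affected by changes of the data outside a neighbourhood $O\Subset\Om$ of $A$. This allows us to make $K$ compact. Take $\zeta\in C_c^\infty(\Om;[0,1])$ with $\zeta=1$ on $O$, and replace $g$ by $\zeta g-(1-\zeta)t$. By Sard's theorem, for a.e.\ $t>0$ the new set $K$ is a compact hypersurface. Replace $u^-$ by $\zeta u^-$ and $u^+$ by $\zeta u^++(1-\zeta)b$. Since $\dim K<n$, for a.e.\ $b\in\R^n$ the new jump does not vanish on $K$. Finally cut off $u^+$ far away and replace $\Om$ by a large ball. Thus, once $A$ is given, we may and shall assume that
\begin{quote}
$\Om$ is a ball, $K\subset\Om$ is compact, $u^\pm\in C_c^\infty(\Om;\R^n)$, $[u]\ne0$ on $K$, and (a), (b), (c) hold in a neighbourhood $O$ of $A$.
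\end{quote}
We may also assume $K\neq\emptyset$, by adding a distant sphere. Let $s$ be the signed distance from $K$, positive in $\Om^+$, and let $\pi$ be the nearest point projection onto $K$.

For a Lipschitz function $f$ on $K$ with small supremum, let
$$\Gamma_f:=\{y+f(y)\nu(y):y\in K\}.$$
Let $\Om_f^\pm$ be the two sides of $\Gamma_f$, and $\nu_f$ the unit normal pointing into $\Om_f^+$. On $\Gamma_f$ we have
$$\nu_f\,d\Hs=\det(I+fS)\,\big(\nu-(I+fS)^{-1}\nabla f\big)\,d\Hs(y).$$
Hence the area element of $\Gamma_f$ is
\begin{equation}\label{area}
\sqrt{1+|\nabla f|^2}+Hf+\tfrac12(H^2-|S|^2)f^2+O(|f|^3+|f||\nabla f|^2).
\end{equation}
By (a) we have $(\partial_\nu\sigma^\pm)\nu=-\dive_K\sigma^\pm$ on $K\cap O$. Together with (b) this gives
\begin{equation}\label{traction}
\sigma^\pm\nu_f\,d\Hs=\big(-\dive_K(f\sigma^\pm)+O(f^2+|f||\nabla f|)\big)\,d\Hs(y)\qquad\hbox{for }y\in K\cap O.
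\end{equation}
Given a competitor $v$, put $w:=v-u^\pm$ on $\Om_f^\pm$ and $I^\pm:=\int_{\Om_f^\pm}\sigma^\pm:e(w)\,dx$. Expanding the square and using normal coordinates between $K$ and $\Gamma_f$, we get
\begin{multline}\label{bulk}
\int_\Om\big(W(e(v))-W(e(u))\big)dx=\int_{\Om\setminus\Gamma_f}W(e(w))\,dx+2(I^++I^-)\\
-\int_K\Big([W]f+\tfrac12\big(\partial_\nu[W]+H[W]\big)f^2+O(|f|^3)\Big)d\Hs .
\end{multline}
The constants in these formulas depend only on $u$ and on the Lipschitz constant of $f$.

Take in particular $f=t\varphi$ and $v=u^\pm+t\psi^\pm$ on $\Om_f^\pm$, with $\varphi,\psi^\pm$ smooth and supported in the interior of $A$. An integration by parts in $I^\pm$, together with \eqref{area}--\eqref{bulk} and (c), gives $F(v)=F(u)+t^2Q(\varphi,\psi)+o(t^2)$. So local minimality requires $Q\ge0$ on such variations.

\begin{lemma}\label{coer}
If $u$ is strictly stable in $A$, then no component of $\Om^\pm$ is contained in $A$, and there is $\delta_0\in(0,1)$ such that $Q\ge\delta_0(P+\|\varphi\|_{L^2}^2)$ for all variations in $A$.
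\end{lemma}

\noindent{\bf Proof.}
If a component were contained in $A$, we could take $\varphi=0$ and $\psi$ a nonzero constant on that component, and get $Q=0$. Therefore, by Korn's inequality, $P+\|\varphi\|_{L^2}^2$ is equivalent to the square of the $H^1$ norm. The form $R$ is weakly continuous, since the trace operator is compact. Suppose that $P+\|\varphi\|_{L^2}^2=1$ and $\limsup Q\le0$ along a sequence. A weak limit has $Q\le0$, and so it is zero. Then $R\to0$ and $P\to1$ along a subsequence, a contradiction.\qed

\section{A model case}

In this section the crack is flat and the material is unstressed. The only difficulty left is that a sliding jump is invisible on the lines orthogonal to the crack.

\begin{theorem}\label{model}
Let $b\in\R^n\setminus\{0\}$, and let $u:=b$ for $x_n>0$ and $u:=0$ for $x_n<0$. There is $h>0$ such that $u$ is a Dirichlet minimizer in every compact set $A\subset\Om\cap\{|x_n|<h\}$.
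\end{theorem}

\noindent{\bf Proof.}
Let $K:=\{x_n=0\}$ and $W(e)\ge\mu|e|^2$, with $\mu>0$. Choose $\tau\perp e_n$ with $|\tau|\le1$ such that $\zeta_\pm:=e_n\pm\tau$ satisfy $\beta:=\min_\pm|b\cdot\zeta_\pm|>0$. Put $h:=\mu\beta^2/8$.

Let $v$ be a competitor, extended by $u$ outside $\Om$. For a.e.\ $y\in K\cap A$, either the segment $\{y+t\zeta_\pm:|t|\le h\}$ meets $J_v\cap A$, or by (S)
$$\beta\le2\int_{-h}^h|e(v)|(y+t\zeta_\pm)\,dt .$$
In the latter case $\int_{-h}^hW(e(v))\,dt\ge1$ by H\"older's inequality. Integrating in $y$ we obtain
$$\Hs(K\cap A)\le\int_{J_v\cap A}|\nu_v\cdot\zeta_\pm|\,d\Hs+\int_\Om W(e(v))\,dx .$$
It remains to average the two inequalities, because
$$\tfrac12\big(|\nu_v\cdot\zeta_+|+|\nu_v\cdot\zeta_-|\big)=\max\{|\nu_v\cdot e_n|,|\nu_v\cdot\tau|\}\le1 .$$
\qed

\noindent{\bf Remark.}
As in the scalar case (see \cite{DMM}), the jump must not vanish. Suppose that $[u]\neq0$ a.e.\ on $K$, but $[u](x_0)=0$ at a point $x_0\in K$. Let $\zeta$ be a cut-off function between $B_r(x_0)$ and $B_{2r}(x_0)$, with $|\nabla\zeta|\le2/r$. Since $|[u]|\le Cr$ in $B_{2r}(x_0)$, the competitor $\zeta u^++(1-\zeta)u$ costs $O(r^n)$ in elastic energy and saves at least $cr^{n-1}$ in area. So $u$ is not a Dirichlet minimizer in any ball centred at $x_0$.

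\section{The general case}

For a competitor $v$ we write $d(v):=\int_\Om\min\{|v-u|,1\}\,dx$.

\begin{theorem}\label{main}
Let $u$ be a regular equilibrium which is strictly stable in the compact set $A\subset\Om$. Then there is $\delta>0$ such that
$$F(v)\ge F(u)+\delta\,d(v)^2$$
for every competitor $v$ in $A$ with $d(v)\le\delta$.
\end{theorem}

\noindent{\bf Proof.}
The construction depends on a length $\rho>0$, which will be required to be small finitely many times. The positive constants $C,c,c_0,\dots$ are independent of $\rho$ and $v$, while $C_\rho$ may depend on $\rho$.

\step{Step 1. The calibration.}
For $y\in K$ and a unit vector $\xi$, let $\xi^*:=2(\xi\cdot\nu)\nu-\xi$, where $\nu=\nu(y)$. Take smooth nonnegative functions $\alpha$ and $\beta$ on $\R$ which are positive exactly on $(4/\sqrt{17},\infty)$ and outside $[-c_0,c_0]$, respectively. Define
$$\kappa(y,\xi):=a(y)\,\alpha(\xi\cdot\nu)\,\beta(\xi\cdot[u](y))\,\beta(\xi^*\cdot[u](y)).$$
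As $[u]\ne0$ on the compact set $K$, we can fix $c_0$ so small that, for every $y$, the product of the last three factors is not identically zero. This product is invariant under $\xi\mapsto\xi^*$. Hence there is a smooth $a>0$ such that
\begin{equation}\label{bary}
\int\kappa(y,\xi)\,\xi\,d\xi=\nu(y).
\end{equation}
Integrals in $\xi$ are over the unit sphere. By construction
\begin{equation}\label{supp}
\kappa(y,\xi)>0\quad\Longrightarrow\quad|\xi-(\xi\cdot\nu)\nu|\le\tfrac14\,\xi\cdot\nu\quad\hbox{and}\quad|\xi\cdot[u](y)|>c_0 .
\end{equation}

A {\it segment\/} is a set $\ell=\{y+t\xi:|t|<10\rho\}$ with $y\in K$ and $\kappa(y,\xi)>0$. On the family of all segments we consider the measure
$$d\lambda:=\kappa(y,\xi)\,(\xi\cdot\nu(y))\,d\Hs(y)\,d\xi ,$$
whose total mass is $\Hs(K)$ by \eqref{bary}.

For small $\rho$ the map $(y,t)\mapsto y+t\xi$ is a diffeomorphism on $\{\xi\cdot\nu(y)>\frac12,\ |t|<10\rho\}$, with Jacobian $\xi\cdot\nu(y)$. Its image contains $\{|s|<5\rho,\ \xi\cdot\nabla s>\frac34\}$. On every segment $\frac12\le s(y+t\xi)/t\le1$. We extend $\kappa$ by $\kappa(y+t\xi,\xi):=\kappa(y,\xi)$ on the segments, and by zero elsewhere. If $\kappa(x,\xi)>0$, we denote by $\ell(x,\xi)$ the segment through $x$ with direction $\xi$. In the layer $\{|s|<5\rho\}$ the function $\kappa$ is smooth, and
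\begin{equation}\label{kap}
\xi\cdot\nabla_x\kappa=0,\qquad|\kappa(x,\xi)-\kappa(\pi x,\xi)|\le C|s(x)|,\qquad\int\kappa(x,\xi)\,d\xi\ge\tfrac34 .
\end{equation}
For Borel functions $\Theta\ge0$ and rectifiable sets $\Sigma$, the area formula gives
\begin{align}
\int\!\!\int_\ell\Theta(x,\xi)\,dt\,d\lambda&=\int\!\!\int\kappa\,\Theta\,d\xi\,dx,\label{vol}\\
\int\sum_{x\in\ell\cap\Sigma}\Theta(x,\xi)\,d\lambda&=\int_\Sigma\int\kappa\,\Theta\,|\xi\cdot\nu_\Sigma|\,d\xi\,d\Hs .\label{crof}
\end{align}
Every use of (S) below amounts to a relation between measurable functions of a point and a direction, so we may apply Fubini's theorem to it.

The calibration is the field
$$\Phi(x):=\int\kappa(x,\xi)\,\xi\,d\xi .$$
By \eqref{bary} and \eqref{kap}, in the layer we have $\dive\Phi=0$ and $\Phi=\nabla s+O(|s|)$. If $x$ is in the layer and $p$ is a unit vector with $p\cdot\nabla s(x)\ge0$, then
\begin{equation}\label{m}
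m(x,p):=\int\kappa(x,\xi)\,|\xi\cdot p|\,d\xi\le1-\tfrac14|p-\nabla s(x)|^2+C|s(x)| .
\end{equation}
By \eqref{kap} it suffices to check this for $x\in K$. If $p\cdot\nu\ge\frac14|p-(p\cdot\nu)\nu|$, then $\xi\cdot p\ge0$ where $\kappa>0$, by \eqref{supp}, and so $m=p\cdot\nu=1-\frac12|p-\nu|^2$. Otherwise $|\xi\cdot p|\le\frac12\xi\cdot\nu$, so that $m\le\frac12$, while $|p-\nu|^2\le2$.

For small $\rho$ we also have
\begin{equation}\label{trans}
\xi\cdot p\ge\tfrac12\qquad\hbox{if }\kappa(x,\xi)>0\hbox{ and }|p-\nabla s(x)|\le\tfrac12 .
\end{equation}
For such $p$, therefore, $m(x,p)=\Phi(x)\cdot p$.

Finally, $\kappa$ is bounded and the set $\{\xi:|b\cdot\xi|\le t|b|\}$ has measure at most $Ct$ for $b\neq0$. So there is $C_1$ such that, for every $b\in\R^n$ and every set $E$ of directions,
\begin{equation}\label{span}
\int_E\kappa(x,\xi)\,d\xi\ge\tfrac14\quad\Longrightarrow\quad|b|^2\int_E\kappa\,d\xi\le C_1^2\int_E\kappa\,(b\cdot\xi)^2\,d\xi .
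\end{equation}
We put $\eta:=c_0/(3C_1+4)$. We take $\rho$ so small that $u^\pm$ vary by at most $\eta/2$ over distances $30\rho$, and that $40\rho M_0\le\eta$, where $M_0:=\max_\pm\sup|e(u^\pm)|$.

\step{Step 2. The excess of a competitor.}
Let $v$ be a competitor, $J:=J_v$, and $J_0:=J\cap\{|s|<\rho\}$. On $J_0$ we orient $\nu_v$ so that $\nu_v\cdot\nabla s\ge0$, and we put $\theta:=|\nu_v-\nabla s|$ and $m:=m(x,\nu_v)$. Let $N(\ell)$ be the number of points of $\ell\cap J_0$. By \eqref{crof},
\begin{equation}\label{Nm}
\int N\,d\lambda=\int_{J_0}m\,d\Hs .
\end{equation}

We call a segment {\it calm\/} if $\int_\ell|e(v)|\,dt\le\eta$ and, for each sign, $|v(y\pm t\xi)-u^\pm(y)|\le\eta$ for $t$ in a subset of $(\rho/2,\rho)$ of positive measure. Let $\mathcal N$ be the family of segments which are not calm.

If the first condition fails, then $\int_\ell(|e(v)|-M_0)_+^2\,dt\ge\eta^2/(80\rho)$ by H\"older's inequality. If the second fails, then $|v-u|>\eta/2$ on an interval of length $\rho/2$ contained in $\{|s|>\rho/4\}$. Hence, by \eqref{vol},
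\begin{equation}\label{calm}
\lambda(\mathcal N)\le C\rho\int_\Om(|e(v)|-M_0)_+^2\,dx+\frac C\rho\,\big|\{|v-u|>\eta/2,\ |s|>\rho/4\}\big| .
\end{equation}
On a.e.\ calm segment there is a point of $J_0$ between the two parameters given by the second condition. Otherwise (S) would give $|\xi\cdot[u](y)|\le3\eta<c_0$. In particular
\begin{equation}\label{N1}
\int(N-1)\,d\lambda\ge\int|N-1|\,d\lambda-2\lambda(\mathcal N).
\end{equation}
We define the {\it excess\/} of $v$ as
$$X:=\Hs(J\setminus J_0)+\int_{J_0}\theta^2\,d\Hs+\int|N-1|\,d\lambda+\lambda(\mathcal N).$$

We call a segment {\it simple\/} if it meets $J$ in exactly one point $y+t_0\xi$, and
\begin{equation}\label{simple}
|(v(y+t\xi)-u^\pm(y))\cdot\xi|\le2\eta\qquad\hbox{for a.e.\ $t$ with }\pm(t-t_0)>0 .
\end{equation}
By (S), a.e.\ calm segment which has $N=1$ and misses $J\setminus J_0$ is simple. So, by \eqref{crof}, the family $\mathcal B$ of segments which are not simple satisfies $\lambda(\mathcal B)\le CX$.

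\step{Step 3. The crack is almost a Lipschitz graph.}
We claim that there are a constant $L$, independent of $\rho$ and $v$, an $L$-Lipschitz function $f:K\to[-\rho,\rho]$, and a Borel set $G\subset J_0\cap\Gamma_f$, such that $\theta\le\frac12$ on $G$ and
\begin{equation}\label{lip}
\Hs(J\setminus G)+\Hs(K\setminus\pi G)+\int_K|\nabla f|^2\,d\Hs\le CX .
\end{equation}

For $z$ in the layer let
$$q(z):=\int\kappa(z,\xi)\,1_{\mathcal B}(\ell(z,\xi))\,d\xi .$$
We first show that, for a.e.\ $z$,
\begin{equation}\label{pure}
q(z)\le\tfrac14\quad\Longrightarrow\quad\min_\pm|v(z)-u^\pm(\pi z)|\le3C_1\eta .
\end{equation}
Indeed, the directions of the simple segments through $z$ have $\kappa$-measure at least $\frac12$. By \eqref{simple}, for one of the two signs we have $|(v(z)-u^\pm(\pi z))\cdot\xi|\le3\eta$ on a set of $\kappa$-measure at least $\frac14$. Now \eqref{span} applies.

Let $\varepsilon\in(0,1)$ be a constant to be fixed. Let $\mathcal B^*$ consist of $\mathcal B$ and of all segments $(y,\xi)$ with
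$$\sup_{r>0}\ r^{1-n}\int_{K\cap B_r(y)}\kappa(y',\xi)\,1_{\mathcal B}(y',\xi)\,d\Hs(y')>\varepsilon .$$
The weak type maximal inequality on $K$, applied for each $\xi$, gives $\lambda(\mathcal B^*)\le CX/\varepsilon$. Define
$$G:=\Big\{x\in J_0:\ \theta(x)\le\tfrac12,\quad\int\kappa(x,\xi)\,1_{\mathcal B^*}(\ell(x,\xi))\,d\xi\le\varepsilon\Big\}.$$
By Chebyshev's inequality, \eqref{crof}, \eqref{trans}, and $N\le1+|N-1|$,
\begin{equation}\label{JG}
\Hs(J\setminus G)\le\Hs(J\setminus J_0)+4\int_{J_0}\theta^2\,d\Hs+\frac2\varepsilon\int_{\mathcal B^*}N\,d\lambda\le\frac{C}{\varepsilon^2}X .
\end{equation}

For $x\in G$ and $r\le3\rho$ we have
\begin{equation}\label{q}
\int_{B_r(x)}q\,dz\le C(\varepsilon+\rho)\,r^n .
\end{equation}
To see this, integrate first in $z$, for fixed $\xi$. Suppose that $\kappa(x,\xi)>0$ and $\ell(x,\xi)\notin\mathcal B^*$. The segments with direction $\xi$ which meet $B_r(x)$ have their midpoints within distance $Cr$ of that of $\ell(x,\xi)$, so the integral is at most $C\varepsilon r^n$. For all other $\xi$ use $\kappa(z,\xi)\le\kappa(x,\xi)+C\rho$ and the definition of $G$.

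Next, for $y\in K$ and $|p|=1$ consider the continuous function
$$T(y,p):=\int_{B_1(0)}\kappa\Big(y,\frac z{|z|}\Big)\,\kappa\Big(y,\frac{p-z}{|p-z|}\Big)\,dz .$$
We have $T(y,\nu(y))>0$, because $\nu=(\xi+\xi^*)/(2\xi\cdot\nu)$ and $\kappa(y,\xi)=\kappa(y,\xi^*)$. By compactness there is $c_1\in(0,1)$ such that $T(y,p)\ge c_1$ whenever $|p-\nu(y)|\le c_1$. We show that, for small $\varepsilon$ and $\rho$, there are no points $x,x'\in G$ with
\begin{equation}\label{steep}
0<r:=|x'-x|\le3\rho,\qquad\Big|\frac{x'-x}r-\nu(\pi x)\Big|\le c_1 .
\end{equation}

Suppose that there are. For $z\in B_r(x)$ put $\xi:=(z-x)/|z-x|$ and $\xi':=(x'-z)/|x'-z|$. By \eqref{kap} the measure $\kappa(x,\xi)\kappa(x',\xi')\,dz$ has mass at least $(c_1-C\rho)r^n$ on $B_r(x)$. The points for which $\ell(x,\xi)$ or $\ell(x',\xi')$ is not simple carry mass at most $C\varepsilon r^n$. By \eqref{q}, those with $q(z)>\frac14$ carry mass at most $C(\varepsilon+\rho)r^n$.

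We now fix $\varepsilon$, independently of $\rho$, so that for small $\rho$ a set of positive mass remains. Almost every $z$ in this set satisfies the conclusion of \eqref{pure}. Moreover $z$ lies after $x$ on the simple segment $\ell(x,\xi)$, and before $x'$ on the simple segment $\ell(x',\xi')$. Denoting their midpoints by $y$ and $y'$, we get from \eqref{simple}
$$|(v(z)-u^+(y))\cdot\xi|\le2\eta,\qquad|(v(z)-u^-(y'))\cdot\xi'|\le2\eta .$$
If \eqref{pure} holds with the minus sign, the first inequality gives $|\xi\cdot[u](y)|\le(3C_1+3)\eta<c_0$. If it holds with the plus sign, the second gives $|\xi'\cdot[u](y')|<c_0$. Both contradict \eqref{supp}.

Put $L:=8/c_1$. Two points of $G$ with $s(x')-s(x)>L|\pi x'-\pi x|$ would satisfy \eqref{steep}, since
$$|x'-x-(s(x')-s(x))\nu(\pi x)|\le2|\pi x'-\pi x|$$
for small $\rho$. So $G$ is the graph of an $L$-Lipschitz function on $\pi G$, which we extend to $f:K\to[-\rho,\rho]$ with the same constant. By rectifiability $\nu_v=\nu_f$ a.e.\ on $G$, and there $\theta$ is comparable to $|\nabla f|$.

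We now use the calibration. Since $\dive\Phi=0$, we have $\int_{\Gamma_f}\Phi\cdot\nu_f\,d\Hs=\Hs(K)=\int d\lambda$. We subtract this from \eqref{Nm}. The contributions of $G$ cancel, because $m=\Phi\cdot\nu_f$ there. As $\Phi\cdot\nu_f\,d\Hs=(1+O(|f|))\,d\Hs(y)$ on $\Gamma_f$, we obtain
\begin{equation}\label{calib}
\int(N-1)\,d\lambda=\int_{J_0\setminus G}m\,d\Hs-\int_{K\setminus\pi G}\big(1+O(|f|)\big)\,d\Hs .
\end{equation}
With \eqref{JG} this gives $\Hs(K\setminus\pi G)\le CX$. The last term in \eqref{lip} is at most $C\int_G\theta^2d\Hs+L^2\Hs(K\setminus\pi G)$, and the claim is proved.

\step{Step 4. Normalization.}
Suppose that the theorem is false. Then there are competitors $v_i$ with
\begin{equation}\label{contra}
d(v_i)\to0,\qquad F(v_i)-F(u)<d(v_i)^2/i .
\end{equation}
We drop the index and pass to subsequences freely. Limits and the symbol $o(\cdot)$ refer to $i\to\infty$, with $\rho$ fixed. Let $f$ and $G$ be given by Step 3, and let $w$ and $I^\pm$ be as in \eqref{bulk}. Put
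$$D:=X+\int_{\Om\setminus\Gamma_f}|e(w)|^2\,dx+\int_Kf^2\,d\Hs .$$
We have $D>0$. Otherwise $f=0$, $\Hs(J\setminus K)=0$, and $e(w)=0$, so that $v=u$ by (K) and Lemma \ref{coer}, against \eqref{contra}.

We check that
\begin{equation}\label{zero}
D\to0,\qquad\sup|f|\to0 .
\end{equation}
By (L) and \eqref{contra} both terms of $F$ converge. Hence $e(v)\to e(u)$ strongly in $L^2$ and $\Hs(J)\to\Hs(K)$. Applying (L) on $\{|s|<\tau\}$ for every $\tau>0$, we see that $\Hs(J\setminus J_0)\to0$ and $\int_{J_0}|s|\,d\Hs\to0$. Moreover $\lambda(\mathcal N)\to0$ by \eqref{calm}. By \eqref{m} and \eqref{Nm},
$$\frac14\int_{J_0}\theta^2\,d\Hs+\int(N-1)\,d\lambda\le\Hs(J)-\Hs(K)+C\int_{J_0}|s|\,d\Hs\to0,$$
and \eqref{N1} gives $X\to0$. By \eqref{lip} we get $\int_K|f|\,d\Hs\to0$, and then $\sup|f|\to0$ by the Lipschitz bound. It follows that $e(w)\to0$ in $L^2$, which proves \eqref{zero}.

By \eqref{lip}, $f/\sqrt D\rightharpoonup\varphi$ in $H^1(K)$. Since $K\setminus A\subset J$, and $f=0$ on $K\cap G$, we have
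\begin{equation}\label{outside}
\Hs(\{f\ne0\}\setminus A)\le CD .
\end{equation}
In particular $\varphi=0$ a.e.\ outside $A$.

For $0<\tau\le\rho$ let $V_\tau:=\Om\cap\{|s|>\tau\}$. If $\rho$ is small, this is a finite union of smooth domains, none of which is contained in $A$, by Lemma \ref{coer}. For large $i$ we have $w=v-u$ on $V_\tau$, and $\Hs(J\cap V_\tau)\le CD$. So (K) gives sets $\omega_\tau$ and functions $w_\tau$, equal to $w$ on $V_\tau\setminus\omega_\tau$, with
\begin{equation}\label{korn}
|\omega_\tau|\le C_\tau D^{n/(n-1)},\qquad\|w_\tau\|_{H^1(V_\tau)}\le C_\tau\sqrt D .
\end{equation}
For the second bound we used Korn's inequality and the fact that $w_\tau=0$ on $V_\tau\setminus(A\cup\omega_\tau)$.

By the Sobolev embedding in some $L^r$ with $r>2$, \eqref{korn} implies that the last term of \eqref{calm} is $o(D)$. Since $(|e(v)|-M_0)_+\le|e(w)|$, we conclude that
\begin{equation}\label{calm2}
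\lambda(\mathcal N)\le C\rho D+o(D).
\end{equation}

By \eqref{korn} and a diagonal argument there is $\psi$ such that, for $\tau$ in a sequence tending to zero, $w_\tau/\sqrt D\to\psi$ weakly in $H^1(V_\tau)$ and strongly in $L^2(V_\tau)$. The limit does not depend on $\tau$, because it is the limit in measure of $w/\sqrt D$. As $|\omega_\tau|\to0$, we also have $e(w)/\sqrt D\rightharpoonup e(\psi)$ in $L^2(V_\tau)$. Therefore
\begin{equation}\label{lsc}
\int_{\Om\setminus K}W(e(\psi))\,dx\le\liminf\frac1D\int_{\Om\setminus\Gamma_f}W(e(w))\,dx .
\end{equation}
By Korn's inequality $\psi\in H^1(\Om^\pm;\R^n)$. So $(\varphi,\psi)$ is a variation in $A$.

\step{Step 5. The work of the stress.}
We prove that
\begin{equation}\label{work}
\frac{I^\pm}D\to\pm\int_K\psi^\pm\cdot\dive_K(\varphi\sigma^\pm)\,d\Hs,\qquad d(v)\le C_\rho\sqrt D .
\end{equation}
The two sides of the crack are treated in the same way. We consider $\Om_f^+$ and write $\sigma:=\sigma^+$, $\psi:=\psi^+$. On $G$ the symbol $w$ stands for the trace $v^+-u^+$.

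By a diagonal argument choose $\tau=\tau_i\to0$ so slowly that
\begin{equation}\label{tau}
\sup|f|\le\tau/2,\qquad|\omega_\tau|=o(\tau D),\qquad\|w_\tau/\sqrt D-\psi\|_{L^2(V_\tau\cap\Om^+)}^2=o(\tau).
\end{equation}
Let $\Sigma:=(J\cup\Gamma_f)\setminus G$, so that $\Hs(\Sigma)\le CD$ by \eqref{lip}. We call a segment {\it regular\/} if it misses $\Sigma$, and if $y+t\xi\notin\omega_\tau$ for at least half of the parameters $t\in(2\tau,4\tau)$. The segments which violate the first condition have measure at most $CD$. Those which violate the second have measure $o(D)$, by \eqref{vol} and \eqref{tau}.

Along a.e.\ regular segment, the function $s-f\circ\pi$ has a positive derivative at each of its zeros, by \eqref{trans}. It is negative at the first end and positive at the second. Hence the segment meets $\Gamma_f$ at exactly one point $x_\ell=y+t_\ell\xi\in G$, with $|t_\ell|\le\tau$. By (S), $w\cdot\xi$ is absolutely continuous on $[t_\ell,10\rho)$.

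We compare $w(x_\ell)\cdot\xi$ with its values at the parameters $t\in(2\tau,4\tau)$ for which $y+t\xi\notin\omega_\tau$, and obtain
\begin{multline*}
\Big|\Big(\frac{w(x_\ell)}{\sqrt D}-\psi(y)\Big)\cdot\xi\Big|^2\le\frac{C\tau}D\int_{t_\ell}^{4\tau}|e(w)|^2dt\\
+\frac C\tau\int_{2\tau}^{4\tau}\Big|\frac{w_\tau}{\sqrt D}-\psi\Big|^2dt+C\tau\int_0^{4\tau}|\nabla\psi|^2dt .
\end{multline*}
By \eqref{vol} and \eqref{tau} the integral of the right-hand side over the regular segments tends to zero.

We may replace $\psi(y)$ by $\psi(\pi x_\ell)$ here. This is clear if the trace of $\psi$ is continuous, since $|y-\pi x_\ell|\le2\tau$. It follows in general by density, since the integrals of $|\psi(y)|^2$ and $|\psi(\pi x_\ell)|^2$ are bounded by $C\|\psi\|^2_{L^2(K)}$, by \eqref{crof}. Thus
\begin{equation}\label{trace}
\int_{\rm regular}\Big|\Big(\frac{w(x_\ell)}{\sqrt D}-\psi(\pi x_\ell)\Big)\cdot\xi\Big|^2d\lambda\to0 .
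\end{equation}

Let $Y:=\Om_f^+\cap\{s<2\rho\}$. For $x\in Y\cup G$ let $E(x)$ be the set of directions of the regular segments through $x$, and define
$$p(x):=\int_{E(x)^c}\kappa\,d\xi,\qquad M(x)^2:=\int_{E(x)}\kappa\,(w(x)\cdot\xi)^2\,d\xi,\qquad\hat w:=w\,1_{\{p\le1/4\}} .$$
On $\Gamma_f\setminus G$ we put $\hat w:=0$. By \eqref{span} we have $|\hat w|\le CM$. Integrating $e(w)\xi\cdot\xi$ along the regular segments from $x_\ell$, and using \eqref{trace}, we get
\begin{equation}\label{MY}
\|M\|_{L^2(Y)}\le C_\rho\sqrt D .
\end{equation}

We also have
\begin{equation}\label{pY}
\|p\|_{L^2(Y)}^2=o(D).
\end{equation}
Indeed $p\le p_1+p_2$, where the bounded functions $p_1$ and $p_2$ correspond to the two conditions in the definition of a regular segment. By \eqref{vol}, $\int p_2\,dx=o(D)$. Projecting $\Sigma$ radially from $x$ gives $p_1(x)\le C\int_\Sigma|x-z|^{1-n}d\Hs(z)$. Hence, for $1<r<n/(n-1)$, Minkowski's inequality yields
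$$\int_Yp_1^2\,dx\le C\int_Yp_1^r\,dx\le C\Hs(\Sigma)^r=o(D).$$

On $G$, formulas \eqref{crof} and \eqref{trans} give
$$\int_Gp\,d\Hs\le2\int_{\rm not\ regular}N\,d\lambda\le CD .$$
So $p/\sqrt D$, regarded as a function on $K$ which vanishes off $\pi G$, is bounded in $L^2$ and tends to zero in $L^1$. Put
$$\epsilon(x)^2:=\int_{E(x)}\kappa\,\big((w(x)/\sqrt D-\psi(\pi x))\cdot\xi\big)^2d\xi .$$
Then $\|\epsilon\|_{L^2(G)}\to0$ by \eqref{trace}, and $M/\sqrt D\le\epsilon+C|\psi\circ\pi|$. Where $p\le\frac14$ we have $|\hat w/\sqrt D-\psi\circ\pi|\le C\epsilon$ by \eqref{span}. The remaining part of $\Gamma_f$ has measure tending to zero. We conclude that
\begin{equation}\label{pG}
\int_GpM\,d\Hs=o(D),\qquad\frac{\hat w(y+f(y)\nu(y))}{\sqrt D}\to\psi\quad\hbox{in }L^2(K).
\end{equation}

We now decompose the stress along the segments. Let $\chi$ be a smooth function of $s$, equal to $1$ for $|s|\le\rho$ and to $0$ for $|s|\ge2\rho$. For each $x$ in the layer, $\kappa(x,\cdot)$ is positive on an open set. So the form $Z\mapsto\int\kappa\,(Z\xi\cdot\xi)^2d\xi$ is positive definite on symmetric matrices. Hence there is a smooth function $\gamma(x,\xi)=Z(x)\xi\cdot\xi$, vanishing for $|s|\ge2\rho$, such that
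\begin{equation}\label{strings}
\int\kappa\,\gamma\,\xi\otimes\xi\,d\xi=\chi\sigma,\qquad\int\kappa\,(\xi\cdot\nabla\gamma)\,\xi\,d\xi=\dive(\chi\sigma).
\end{equation}
The second identity follows from the first by \eqref{kap}.

We integrate by parts on each regular segment, from $x_\ell$ to its end. By \eqref{vol} and \eqref{crof},
\begin{multline*}
\int_Y\int_{E(x)}\kappa\gamma\;e(w)\xi\cdot\xi\,d\xi\,dx=-\int_G\int_{E(x)}\kappa\gamma\,(\xi\cdot\nu_f)(w\cdot\xi)\,d\xi\,d\Hs\\
-\int_Y\int_{E(x)}\kappa\,(\xi\cdot\nabla\gamma)(w\cdot\xi)\,d\xi\,dx .
\end{multline*}
By \eqref{strings}, the inner integral on the left differs from $\chi\sigma:e(w)$ by at most $C_\rho\,p\,|e(w)|$. The inner integrals on the right differ from $\hat w\cdot\sigma\nu_f$ and $\hat w\cdot\dive(\chi\sigma)$ by at most $C_\rho\,pM$. Where $p\le\frac14$ this follows from \eqref{strings} and $|w|\le CM$. Where $p>\frac14$ it follows from H\"older's inequality, since $\hat w=0$. Using \eqref{MY}, \eqref{pY}, and \eqref{pG}, we obtain
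$$\int_Y\chi\sigma:e(w)\,dx=-\int_G\hat w\cdot\sigma\nu_f\,d\Hs-\int_Y\hat w\cdot\dive(\chi\sigma)\,dx+o(D).$$

Away from the crack we use $\tilde w:=w_{\rho/4}$ and $\omega:=\omega_{\rho/4}$. By \eqref{korn},
$$\int_{\Om^+}(1-\chi)\sigma:e(w)\,dx=-\int_{\Om^+}\tilde w\cdot\dive((1-\chi)\sigma)\,dx+o(D).$$
Adding the two identities gives
\begin{multline*}
I^+=-\int_G\hat w\cdot\sigma\nu_f\,d\Hs+\int_Y(\tilde w-\hat w)\cdot\sigma\nabla\chi\,dx\\
-\int_{\Om^+}(1-\chi)\,\tilde w\cdot\dive\sigma\,dx-\int_Y\chi\,\hat w\cdot\dive\sigma\,dx+o(D).
\end{multline*}

The three volume integrals are $o(D)$, by H\"older's inequality and because $\hat w$ and $\tilde w$ have $L^2$ norm at most $C_\rho\sqrt D$. In the first one the integrand vanishes outside $\omega\cup\{p>\frac14\}$, which has measure $o(D)$. In the second it vanishes outside $\omega$, since $\dive\sigma=0$ in $\Om^+\cap O$ and $w=0$ in $\Om^+\setminus A$. For the same reason, in the third it vanishes outside $Y\setminus\Om^+$. The part of this set with $\pi x\notin O$ has measure $o(D)$ by \eqref{zero} and \eqref{outside}. On the other part $|\dive\sigma|\le C|s|$, so that the integral of $|\dive\sigma|^2$ there is at most $C\int_K|f|^3d\Hs=o(D)$.

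Finally, for large $i$ a point $x\in G$ with $\pi x\notin O$ lies in $K\setminus A$, so that $\hat w(x)=0$. We can therefore use \eqref{traction} in the surface integral. The first assertion of \eqref{work} follows from the strong convergence in \eqref{pG} and the weak convergence of $f/\sqrt D$ in $H^1(K)$.

For the second assertion, note that the region between $K$ and $\Gamma_f$ has measure at most $C\sqrt D$. Outside this region, and outside a set of measure $o(D)$, the function $v-u$ coincides with $\hat w$ or with $\tilde w$.

\step{Step 6. Conclusion.}
By \eqref{calib}, \eqref{lip}, and \eqref{zero},
\begin{multline*}
\Hs(J)-\Hs(K)=\Hs(J\setminus J_0)+\int_{J_0\setminus G}(1-m)\,d\Hs+\int(N-1)\,d\lambda\\
+\Hs(G)-\Hs(\pi G)+o(D).
\end{multline*}
We estimate the second term by \eqref{m} and \eqref{lip}, and the third by \eqref{N1} and \eqref{calm2}. We compute $\Hs(G)$ by \eqref{area}, noting that $\int_{K\setminus\pi G}|f|\,d\Hs=o(D)$. Then we add \eqref{bulk}. The term linear in $f$ is $\int_K(H-[W])f\,d\Hs$, which is $o(D)$ by (c), \eqref{zero}, and \eqref{outside}. By (c) and \eqref{work} we arrive at
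\begin{equation}\label{final}
\frac{F(v)-F(u)}D\ge\frac\Pi D+R(\varphi,\psi)-C\rho+o(1),
\end{equation}
where
\begin{multline*}
\Pi:=\Hs(J\setminus J_0)+\frac14\int_{J_0\setminus G}\theta^2\,d\Hs+\int|N-1|\,d\lambda+\lambda(\mathcal N)\\
+\int_{\pi G}\big(\sqrt{1+|\nabla f|^2}-1\big)\,d\Hs+\int_{\Om\setminus\Gamma_f}W(e(w))\,dx .
\end{multline*}

We bound $\Pi$ from below in two ways. First, $\theta$ is comparable to $|\nabla f|$ on $G$. So there is $c_2\in(0,1)$, independent of $\rho$, with $\Pi\ge c_2(D-\int_Kf^2d\Hs)$. Hence
$$\liminf\Pi/D\ge c_2(1-\|\varphi\|_{L^2}^2).$$
Second, the integral over $\pi G$ equals $\|g\nabla f\|_{L^2(K)}^2$, where $g:=1_{\pi G}\,(1+\sqrt{1+|\nabla f|^2})^{-1/2}$. The functions $g$ are bounded and tend to $2^{-1/2}$ in measure. Thus $g\nabla f/\sqrt D\rightharpoonup\nabla\varphi/\sqrt2$ in $L^2$, and with \eqref{lsc} we get
$$\liminf\Pi/D\ge P(\varphi,\psi).$$
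We combine the two bounds with weights $\delta_0$ and $1-\delta_0$. By \eqref{final} and Lemma \ref{coer},
$$\liminf\frac{F(v)-F(u)}D\ge Q-\delta_0\big(P+c_2\|\varphi\|_{L^2}^2\big)+\delta_0c_2-C\rho\ge\delta_0c_2-C\rho .$$
The constants $\delta_0$, $c_2$, and $C$ do not depend on $\rho$, so we may assume from the start that $C\rho<\delta_0c_2$. On the other hand, \eqref{contra} and the second assertion of \eqref{work} give $\limsup(F(v)-F(u))/D\le0$. This contradiction proves the theorem.\qed

In small balls no assumption on the second variation is needed.

\begin{theorem}\label{small}
Let $u$ be a regular equilibrium in $\Om$. Then every $x_0\in\Om$ is the centre of a closed ball in which $u$ is the unique Dirichlet minimizer of \eqref{F}.
\end{theorem}

\noindent{\bf Proof.}
We first show that $u$ is strictly stable in $\overline B_r(x_0)$ for small $r$. If $x_0\notin K$, this follows at once from Korn's inequality. Let $x_0\in K$, and let $(\varphi,\psi)$ be a variation in $\overline B_r(x_0)$. Korn's inequality on the two sides of $K$ in a fixed small ball gives $\|\nabla\psi\|_{L^2}\le C\|e(\psi)\|_{L^2}$, with $C$ independent of $r$. Poincar\'e's inequality and integration along the normals give
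$$\|\varphi\|_{L^2(K)}\le Cr\|\nabla\varphi\|_{L^2(K)},\qquad\|\psi^\pm\|_{L^2(K)}^2\le Cr\|\nabla\psi\|_{L^2(\Om\setminus K)}^2 .$$
Hence $|R|\le C\sqrt r\,P$, and $Q\ge P/2$ for small $r$.

Fix such an $r$, and let $\delta$ be given by Theorem \ref{main} for $A=\overline B_r(x_0)$. Choose $r'\le r$ with $|B_{r'}|\le\delta$. Every competitor $v$ in $\overline B_{r'}(x_0)$ satisfies $d(v)\le\delta$. Therefore $F(v)>F(u)$, unless $v=u$ almost everywhere.\qed

\end{document}
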